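\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\dQMA}{\mathsf{dQMA}}
\newcommand{\dQMAS}{\mathsf{dQMAS}}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{protocol}{Protocol}

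\title{Lossless Prover Reduction in Distributed Quantum Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Della Schiava, Hasegawa, Le~Gall, and Nishimura recently reduced $k$ unentangled provers to one in distributed quantum Merlin--Arthur protocols with node-separable proofs ($\dQMAS$). Their reduction raises the soundness error from $s$ to $(6+s)/7$ and adds four rounds and $O(\log N)$ proof qubits on an $N$-node network. It yields a collapse to one prover under perfect completeness, or on small networks with small errors.

We show that one prover can simulate $k$ on every network with exactly the same completeness and soundness. The cost is two rounds and a factor $O(1/s)$ in local proof size. Hence $\dQMAS(k)[c,s]=\dQMAS[c,s]$ for all constants $0<s<c\le1$. A second reduction adds no rounds. It turns $p$-qubit local proofs into $(3p+1)$-qubit proofs with soundness $(4+s)/5$, or into $O(p/\varepsilon)$-qubit proofs with soundness $s+\varepsilon$. Finally, we answer negatively the question whether the collapse extends to proofs entangled across nodes: for a promise problem on a path, two such provers are exponentially more efficient than one.
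\end{abstract}

\section{Introduction}

In distributed verification, an untrusted prover hands each node of a network a short certificate, and the nodes decide a global property after talking to nearby nodes~\cite{KKP10,GS16}. Fraigniaud, Le~Gall, Nishimura, and Paz~\cite{FLNP21} made certificates and messages quantum, which gives the model $\dQMA$. Hasegawa, Kundu, and Nishimura~\cite{HKN24} studied proofs that are separable across nodes. They also asked about several unentangled provers, in analogy with the class $\QMA(k)$~\cite{KMY03,HM13}.

Della Schiava, Hasegawa, Le~Gall, and Nishimura~\cite{DHLN26} took up this question for node-separable proofs. Writing $c,s,p,r$ for completeness, soundness, local proof size, and rounds, they proved that on $N$-node networks
\begin{equation}\label{eq:prior}
 \dQMAS(k)[c,s;\,p,r]\subseteq
 \dQMAS\Bigl[c,\frac{6+s}{7};\,3p+O(\log N),\,r+4\Bigr].
\end{equation}
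This is informative only if $c>(6+s)/7$, which excludes the usual choice $(c,s)=(2/3,1/3)$. Amplifying first is not straightforward, since no node learns which repetitions were accepted by the whole network. Accordingly, \cite{DHLN26} obtains a collapse to one prover in two regimes: $c=1$, and $c-s\ge1-1/(14N)$ on networks of bounded size. This leaves the following question.
\begin{center}
\emph{Can provers be removed without losing anything in completeness or soundness?}
\end{center}

\subsection{Our model}

We keep the model of~\cite{DHLN26}. In $\dQMAS(k)$ there are $k$ mutually unentangled provers, and each proof is separable across nodes. In $\dQMA(k)$ each prover may entangle the registers it sends to different nodes. The argument $k$ is omitted when it equals one. The parameter $p$ counts all proof qubits at a node. Local computation and message sizes are unrestricted.

\subsection{Our results}

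Our first reduction runs in the same number of rounds as the original protocol.

\begin{result}[Theorem~\ref{thm:fast}, No additional rounds]\label{res:fast}
For all integers $k,L,r\ge1$,
\[
 \dQMAS(k)[c,s;\,p,r]\subseteq
 \dQMAS\Bigl[c,\frac{4+Ls}{4+L};\,(2L+1)p+1,\,r\Bigr].
\]
\end{result}

For $L=1$ the parameters are $[c,(4+s)/5;\,3p+1,r]$, which improves \eqref{eq:prior} in soundness, proof size, and rounds at once. For $L=\lceil4/\varepsilon\rceil$ the soundness is at most $s+\varepsilon$, so every gap $c>s$ is covered. Our main result removes the loss altogether.

\begin{result}[Theorem~\ref{thm:lossless}, Lossless reduction]\label{res:lossless}
For every $k\ge1$ and $0<s<c\le1$,
\[
 \dQMAS(k)[c,s;\,p,r]\subseteq\dQMAS[c,s;\,O(p/s),\,r+2].
\]
\end{result}

The hidden constant is large but absolute. It does not depend on $k$, on the network, or on the gap $c-s$, which may be arbitrarily small. Thus, for all constants $0<s<c\le1$ and on all networks,
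\[
 \dQMAS(k)[c,s]=\dQMAS[c,s],
\]
up to a constant factor in proof size and two rounds. Under perfect completeness these two rounds can be saved.

\begin{result}[Theorem~\ref{thm:amp}, Amplification]\label{res:amp}
For all integers $k,\ell,r\ge1$,
\[
 \dQMAS(k)[1,s;\,p,r]\subseteq
 \dQMAS\Bigl[1,\Bigl(\frac{4+s}{5}\Bigr)^{\ell};\,3\ell p+1,\,r\Bigr].
\]
\end{result}

The corresponding bound in~\cite{DHLN26} has soundness $((6+s)/7)^\ell$, proof size $3\ell p+O(\log N)$, and $r+4$ rounds. That paper also asks whether $\dQMA(k)=\dQMA$. We show that this fails for promise problems.

\begin{result}[Theorem~\ref{thm:sep}, Node-entangled proofs]\label{res:sep}
For every $N\ge3$, some promise problem with $n$-bit inputs on the $N$-node path has one-round $\dQMA(2)$ and $\dQMAS$ protocols with $p=O(N\log n)$. Every bounded-error $\dQMA$ protocol for it with $r<(N-1)/2$ has $p\ge n^{\Omega(1)}/N$.
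\end{result}

\subsection{Overview of our techniques}

\paragraph{Testing while the protocol runs.}
As in~\cite{DHLN26}, we compare a node's proof with a copy that was delivered to another node, and is therefore unentangled with it. We do not wait for the comparison. Each node shuffles $L+1$ copies of its proof, starts the protocol on one, and has the others tested during the first round. Testing all but one of several shuffled copies is a known device in state verification~\cite{ZH19}. Here there is no target state, so we use the product test, analyzed for states that are merely product across nodes (Lemma~\ref{lem:pt}). That analysis needs no global two-coloring of the nodes, and one label bit per node suffices for routing.

\paragraph{Cancelling the first-order gain.}
A proof that deviates from an honest one by amplitude $\theta$ is caught with probability $O(\theta^2)$, yet it can raise the acceptance probability by order $\theta$. This mismatch causes the soundness loss. We remove it with copies from \emph{three} different nodes. The verifier forms a signed combination of the ways to select each original register from these copies. The combination is a contraction, so it can be implemented, and it fixes honest proofs. Its coefficients are chosen so that every first-order deviation either cancels or is tangent to the set of product states. The remaining gain is $O(\theta^2)$, which the tests outweigh.

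\paragraph{Separation.}
Bostanci et al.~\cite{BGH26} separated $\QMA(2)$ from $\QMA$ relative to a unitary oracle that marks a subspace. We hide their subspaces in the correlation between two Gaussian matrices held at the ends of a path. The Hermite expansion then turns a $\dQMA$ protocol into a low-degree polynomial in the hidden projector, to which their argument applies.

\subsection{Other related works}

The product test is due to Harrow and Montanaro~\cite{HM13}. Our Lemma~\ref{lem:pt} adapts the induction of Soleimanifar and Wright~\cite{SW22}, as refined by Beckey, Jeronimo, and Wu~\cite{BJW26}. Jeronimo and Wu~\cite{JW24} turn two unentangled proofs into many by repeated SWAP tests, with an error that is inverse polynomial in the number of copies. A one-prover reduction without additional rounds appears in~\cite[Section~5]{DHLN26}, but its proof size is exponential in the length of the original registers.

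Our separating problem is a product-state version of the linear subspace distance problem of Raz and Shpilka~\cite{RS04}. The lower bound builds on~\cite{BGH26}, which uses the polynomial method of She and Yuen~\cite{SY23}. The Gaussian encoding plays the role of a pattern matrix~\cite{She11}, as used for $\QMA$ communication by Klauck~\cite{Kla11}. Other lower bounds for $\dQMA$ are given in~\cite{HKN24,JM26}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and analyzes the product test. Sections~\ref{sec:fast}, \ref{sec:lossless}, \ref{sec:amp}, and~\ref{sec:sep} prove Results~\ref{res:fast}, \ref{res:lossless}, \ref{res:amp}, and~\ref{res:sep}, respectively.

\subsection{Discussion}

\paragraph{Rounds versus soundness.}
For $c<1$ we preserve either the round complexity or the soundness. We do not know whether both can be preserved with constant overhead, or whether the factor $1/s$ is necessary.

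\paragraph{Node-entangled proofs.}
Result~\ref{res:sep} uses a promise and two-sided error. A separation for a total language remains open, as does the relation between $\dQMA(k)$ and $\dQMA(2)$.

\subsection{AI disclosure}

This paper was written by an AI model. No argument in it relies on computer calculations.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Logarithms are binary and Hilbert spaces are finite-dimensional.

\subsection{Quantum notation}

An \emph{effect} is an operator $0\le E\le I$, and $\|\cdot\|$ is the Euclidean or operator norm. The purified distance $\Delta(\rho,\sigma)=(1-\|\sqrt\rho\sqrt\sigma\|_1^2)^{1/2}$ is a metric and is at least the trace distance~\cite[Chapter~3]{Tom16}. It satisfies
\begin{equation}\label{eq:pd}
 \Delta(\rho,\sigma)^2\le1-\tr(\rho\sigma),
\end{equation}
with equality if one of the states is pure.

A positive operator on several registers is \emph{separable} if it is a finite sum of tensor products of positive operators on single registers. The projector onto the symmetric subspace of $m$ registers is proportional to $\int\proj\psi^{\otimes m}d\psi$~\cite{Har13}, so it is separable by Carath\'eodory's theorem.

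\subsection{Distributed quantum verification}

The network is a simple graph with no isolated nodes. Each node has an input and a unique identifier, and knows the identifiers of its neighbors. Prover $j$ sends node $v$ a register with space $\cH_{j,v}$. The nodes then exchange quantum messages in synchronous rounds, with no shared randomness or prior entanglement. The protocol accepts when every node does.

\begin{definition}[\cite{DHLN26}]
A problem is in $\dQMAS(k)[c,s;\,p,r]$ if it has an $r$-round protocol with at most $p$ proof qubits per node such that, among witnesses that are product across all the spaces $\cH_{j,v}$, some witness is accepted with probability at least $c$ on each yes-instance, and none is accepted with probability above $s$ on any no-instance. The class $\dQMA(k)[c,s;\,p,r]$ is defined likewise, with witnesses that are product across provers only.
\end{definition}

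We write $\cP$ for the $\dQMAS(k)$ protocol being simulated. A \emph{site} is a pair $i=(j,v)$. By padding, each $\cH_v=\bigotimes_j\cH_{j,v}$ consists of exactly $p\ge1$ qubits. A \emph{product vector} is a unit vector $\ket\phi=\bigotimes_i\ket{\phi_i}$ in $\cH=\bigotimes_i\cH_i$. On a fixed no-instance, the accepting effect $E$ of $\cP$ satisfies
\begin{equation}\label{eq:sound}
 \bra\phi E\ket\phi\le s\qquad\text{for every product vector }\ket\phi .
\end{equation}

In a one-prover simulation, the \emph{owner} of a register is the node that received it from the prover. In a two-prover simulation, it is the prover that sent it. A state is \emph{owner-product} if it is a tensor product over the owners, and it suffices to prove soundness for such witnesses. Marginals of owner-product states are owner-product. So are the states obtained by conditioning on a tensor product of positive operators on single registers and discarding those registers.

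\subsection{The product test}

For registers $A,B$ with space $\cH$, the product test has the separable accepting projector
\[
 T=\bigotimes_iT_i,\qquad T_i=\frac{I+\SWAP_{A_iB_i}}2 .
\]
The usual analysis assumes that $A$ is unentangled with $B$. We need only the following weaker assumption.

\begin{lemma}\label{lem:pt}
Let $\rho$ be an owner-product state on $AB$, where $A_i$ and $B_i$ have different owners for every site $i$. Let $\delta=1-\tr(T\rho)$. Then some product vector $\ket\phi$ satisfies $\bra{\phi\otimes\phi}\rho\ket{\phi\otimes\phi}\ge1-4\delta$. In particular, $\bra\phi\rho_A\ket\phi$ and $\bra\phi\rho_B\ket\phi$ are at least $1-4\delta$.
\end{lemma}

\begin{proof}
Let $\omega(\rho)$ be the maximum of $\bra{\phi\otimes\phi}\rho\ket{\phi\otimes\phi}$ over product vectors. We show by induction on the number of sites that
\begin{equation}\label{eq:ind}
 2\tr(T\rho)-1\le\sqrt{\omega(\rho)} .
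\end{equation}
With no sites, both sides equal one. Otherwise fix a site $i$, and note that $\rho_{A_iB_i}=\rho_{A_i}\otimes\rho_{B_i}$. Let $\{\ket{e_a}\}$ be an eigenbasis of $\rho_{A_i}$ with eigenvalues $p_a$, and let $q_a=\bra{e_a}\rho_{B_i}\ket{e_a}$. Put $\theta=\sum_ap_aq_a=\tr(\rho_{A_i}\rho_{B_i})$. Then
\[
 T_i=\sum_a\proj{e_ae_a}+T_i',\qquad T_i'\ge0,\qquad
 \tr(T_i'\rho)=\frac{1+\theta}2-\theta=\frac{1-\theta}2 .
\]
When $p_aq_a>0$, let $\rho^a$ be the state of the other sites conditioned on the outcome $e_ae_a$. It is owner-product, and $p_aq_a\,\omega(\rho^a)\le\omega(\rho)$. With $T_{-i}$ the product test on the other sites,
\[
 2\tr(T\rho)-1\le\sum_ap_aq_a\bigl(2\tr(T_{-i}\rho^a)-1\bigr)
 \le\sum_ap_aq_a\sqrt{\omega(\rho^a)}
 \le\sqrt{\omega(\rho)}\sum_a\sqrt{p_aq_a}.
\]
The last sum is at most one, which proves \eqref{eq:ind}. For $\delta\le1/2$ we get $\omega(\rho)\ge(1-2\delta)^2\ge1-4\delta$. For larger $\delta$ the claim is trivial.
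\end{proof}

\section{Prover reduction without additional rounds}\label{sec:fast}

We first decide where the tests take place. Let $f(v)$ be the neighbor of $v$ with the smallest identifier.

\begin{definition}
A \emph{hub assignment} is a map $h$ with $h(v)\in\{v,f(v)\}$ for all $v$, such that no set $h^{-1}(w)$ has exactly one element.
\end{definition}

\begin{lemma}\label{lem:hubs}
Every network has a hub assignment.
\end{lemma}

\begin{proof}
The identifier of $f(f(v))$ is at most that of $v$, so every cycle of $f$ has length two. Deleting one arc from each cycle leaves a rooted forest. In it, the parent of a non-root $v$ is $f(v)$, and for a root $z$ the node $f(z)$ is a child of $z$.

Process the nodes from the leaves upward. Set $h(v)=v$ if some child $u$ has $h(u)=v$, and $h(v)=f(v)$ otherwise. If a root $z$ takes the second option, then its child $f(z)$ took the first. Hence every nonempty set $h^{-1}(w)$ contains $w$ and a child of $w$.
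\end{proof}

\begin{protocol}[Concurrent testing]\label{prot:fast}
Node $v$ receives one label qubit and $p$-qubit registers $A_v^{[0]},\dots,A_v^{[L]}$ and $R_v^{[1]},\dots,R_v^{[L]}$.
\begin{enumerate}
\item \textbf{Initialization.} Node $v$ measures its label, which selects $h(v)\in\{v,f(v)\}$. It permutes its $A$-registers uniformly at random, and independently its $R$-registers.
\item \textbf{Verification.} The nodes run $\cP$ on $A^{[0]}=(A_v^{[0]})_v$. During the first round, $v$ also passes its other $2L$ registers and the sizes of the spaces $\cH_{j,v}$ to $h(v)$.
\item \textbf{Tests.} Node $w$ rejects if $|h^{-1}(w)|=1$. Otherwise it orders $h^{-1}(w)$ cyclically by identifier. For each member $v$ with successor $u$, and each $t\in[L]$, it sets $B_v^{[t]}=R_u^{[t]}$ and SWAP tests $A_{j,v}^{[t]}$ against $B_{j,v}^{[t]}$ for every $j$.
\item \textbf{Decision.} A node accepts if it accepts in $\cP$ and all its checks pass.
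\end{enumerate}
\end{protocol}

The tests and $\cP$ act on disjoint registers. For valid labels, the accepting effect after the shuffle is therefore
\[
 \Lambda=E_{A^{[0]}}\otimes\bigotimes_{t=1}^LT_{A^{[t]}B^{[t]}} .
\]
Set $s_L=(4+Ls)/(4+L)$. We bound $E$ by an operator built from a single product vector.

\begin{lemma}\label{lem:dominate}
If $E$ is an effect and $\ket\phi$ is a unit vector with $\bra\phi E\ket\phi\le s$, then
\[
 E\le s_L\Bigl(I+\frac L4\bigl(I-\proj\phi\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $D$ be the operator in the outer parentheses. Then $D^{-1}=(4I+L\proj\phi)/(4+L)$, so
\[
 \|D^{-1/2}ED^{-1/2}\|=\|E^{1/2}D^{-1}E^{1/2}\|
 \le\frac{4\|E\|+L\bra\phi E\ket\phi}{4+L}\le s_L.\qedhere
\]
\end{proof}

For a product vector, $I-\proj\phi$ is separable across the sites. This gives a separable upper bound on $\Lambda$. Such bounds are also used in~\cite{DHLN26}, but ours depends on the witness.

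\begin{lemma}\label{lem:upper}
Assume \eqref{eq:sound}. Let $\rho$ be owner-product, with different owners for $A_i^{[t]}$ and $B_i^{[t]}$ for all $i$ and $t\in[L]$. Suppose $\rho$ is invariant under permutations of $A^{[0]},\dots,A^{[L]}$ and under permutations of $B^{[1]},\dots,B^{[L]}$. Then there is an operator $\Omega\ge\Lambda$, separable across all the registers $A_i^{[t]},B_i^{[t]}$, with $\tr(\Omega\rho)\le s_L$.
\end{lemma}

\begin{proof}
Let $\delta$ be the probability that one of the $L$ product tests fails. Let $q_t$ be the probability that test $t$ is the first to fail. By symmetry, $q_t$ is also the probability that tests $1,\dots,t-1$ pass and test $L$ fails. Hence $q_t\ge q_L$ for all $t$, and $q_L\le\delta/L$.

Write the accepting projector of the first $L-1$ tests as $\sum_aC_a$, where each $C_a$ is a tensor product of positive operators on single registers. Let $\lambda_a=\tr(C_a\rho)$. For $\lambda_a>0$, let $\sigma_a$ be the conditional state of $A^{[0]}A^{[L]}B^{[L]}$. It is owner-product and invariant under exchanging $A^{[0]}$ with $A^{[L]}$. If $\delta_a$ is the probability that $\sigma_a$ fails test $L$, then $\sum_a\lambda_a\delta_a=q_L$.

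Lemma~\ref{lem:pt} gives a product vector $\ket{\phi^a}$ whose overlap with the marginal of $\sigma_a$ on $A^{[L]}$ is at least $1-4\delta_a$. The marginal on $A^{[0]}$ is the same state. For $\lambda_a=0$, choose any product vector $\ket{\phi^a}$. Define
\[
 \Omega=s_L\sum_aC_a\otimes T_{A^{[L]}B^{[L]}}\otimes
 \Bigl(I+\frac L4\bigl(I-\proj{\phi^a}\bigr)\Bigr)_{A^{[0]}} .
\]
This operator is separable, and $\Omega\ge\Lambda$ by Lemma~\ref{lem:dominate}. Finally,
\[
 \tr(\Omega\rho)\le s_L\Bigl(1-\delta+\frac L4\sum_a4\lambda_a\delta_a\Bigr)
 =s_L(1-\delta+Lq_L)\le s_L.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fast}
For all integers $k,L,r\ge1$, the class $\dQMAS(k)[c,s;\,p,r]$ is contained in both
\[
 \dQMAS[c,s_L;\,(2L+1)p+1,\,r]\qquad\text{and}\qquad
 \dQMA(2)[c,s_L;\,(2L+1)p,\,r].
\]
\end{theorem}

\begin{proof}
For the first inclusion we use Protocol~\ref{prot:fast}. For completeness, let $\bigotimes_v\ket{\phi_v}$ be an honest witness for $\cP$. The prover encodes a hub assignment, which exists by Lemma~\ref{lem:hubs}. It places $\ket{\phi_v}$ in each $A_v^{[t]}$ and in each $R_u^{[t]}$, where $u$ is the successor of $v$. All tests pass, and $\cP$ accepts with probability at least $c$.

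For soundness, condition on the measured labels, which keeps the state owner-product. If they do not form a hub assignment, some node rejects. Otherwise $A_v^{[t]}$ is owned by $v$ and $B_v^{[t]}$ by its successor $u\ne v$. After the shuffle, the state is invariant under any permutation of the copies at any one node. It is therefore invariant under applying the same permutation at all nodes. Lemma~\ref{lem:upper} gives $\tr(\Lambda\rho)\le s_L$.

For the second inclusion, one prover sends all registers $A_v^{[t]}$ and the other sends all registers $B_v^{[t]}$. Each node shuffles both lists and performs its own tests. Lemma~\ref{lem:upper} applies with the two provers as owners.
\end{proof}

\section{Lossless prover reduction}\label{sec:lossless}

We now spend two rounds to give each node copies of its proof from three owners. We then filter these copies before running $\cP$.

\subsection{Three suppliers}

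A \emph{leaf} is a node of degree one. The \emph{host} of $v$ is its neighbor if $v$ is a leaf, and $v$ itself otherwise. A \emph{block} is a register of some fixed size.

\begin{lemma}\label{lem:supply}
Suppose every component has at least three nodes, and every node starts with $14$ blocks. A deterministic two-round procedure delivers to the host of each $v$ one block from each of three distinct nodes $\mathsf s_0(v)=v$, $\mathsf s_1(v)$, and $\mathsf s_2(v)$. No block is used twice, and the routing depends only on the graph and its identifiers.
\end{lemma}

\begin{proof}
Each node $w$ keeps a list $C(w)$. Every node joins its own list and the lists of its two neighbors with the smallest identifiers, or of its only neighbor if it is a leaf. In round~1, a node gives two \emph{parcels} of two blocks each to the keeper of each list it joins. This uses at most $12$ blocks. A thirteenth block is the node's own, which a leaf sends to its host in round~1. The last is a spare.

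Node $w$ orders $C(w)$ cyclically by identifier. To each member $v$ it assigns the first parcel of the next member and the second parcel of the member after that. In round~2 it forwards these parcels to $v$ with their owners' identifiers, unless $v$ is a leaf.

Suppose $v$ is not a leaf, and joined the lists of neighbors $w_1,w_2$. If one of these lists has at least three members, its two parcels for $v$ have distinct owners other than $v$. Otherwise the lists are $\{v,w_1\}$ and $\{v,w_2\}$, and $v$ gets parcels owned by $w_1$ and by $w_2$. In both cases $v$ selects two parcels with distinct owners other than itself, breaking ties by identifiers, and uses their first blocks.

Suppose $v$ is a leaf with host $w$. If $|C(w)|\ge3$, then $w$ holds two suitable parcels for $v$. Otherwise $C(w)=\{v,w\}$, so $v$ is the only leaf adjacent to $w$. The node $w$ is not a leaf, and one of the two parcels it selected for itself is owned by neither $v$ nor $w$. It uses for $v$ the second block of that parcel and its own spare block.
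\end{proof}

\subsection{The filter}

A \emph{batch} consists of $12$ copies of $\cH$, in positions $1,\dots,12$. For $b\in\{0,1,2\}$, positions $4b+1,\dots,4b+4$ form \emph{group} $b$. The registers of group $b$ at the sites of $v$ are owned by $\mathsf s_b(v)$. An \emph{honest batch} is a vector $\ket\Phi=\ket\phi^{\otimes12}$ with $\ket\phi$ a product vector.

At site $i$, let $\Pi_i$ project onto the vectors symmetric in all positions, and let $Q_i$ project onto those symmetric in positions $2,\dots,12$. Let $\tau_{i,t}$ exchange positions $1$ and $t$, with $\tau_{i,1}=I$. For $w\in\mathbb R^{12}$ put
\[
 M_i(w)=\sum_{t=1}^{12}w_t\,Q_i\tau_{i,t}.
\]
Thus $w_t$ is the weight with which copy $t$ is moved to position $1$. Let $w(x,y)$ have the entry $z_b/4$ at each position of group $b$, where
\[
 (z_0,z_1,z_2)=(1-x-y,\;x,\;y).
\]
Its entries sum to one. For a polynomial $g(x,y)$ with scalar or operator coefficients, define
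\[
 \cL[g]=g(0,0)-\int_0^1u\,(\partial_x\partial_yg)(u,0)\,du .
\]
Since $\int_0^1u(1-u)^{m-2}du=1/(m(m-1))$ for $m\ge2$, we have
\begin{equation}\label{eq:moments}
 \cL[1]=1,\qquad
 \cL[z_1^m]=\cL[z_2^m]=0\quad(m\ge1),\qquad
 \cL[z_0^m]=0\quad(m\ge2).
\end{equation}
Two groups would not admit such a functional, because $3(z_0^2+z_1^2)-2(z_0^3+z_1^3)=1$ when $z_0+z_1=1$.

The \emph{filter} of node $v$ is
\[
 K_v=\cL\Bigl[\,\bigotimes_{j=1}^kM_{j,v}\bigl(w(x,y)\bigr)\Bigr].
\]
We write $\Pi_v=\bigotimes_j\Pi_{j,v}$, $\Pi=\bigotimes_v\Pi_v$, and $K=\bigotimes_vK_v$. Despite its signed coefficients, the filter is a contraction for every $k$.

\begin{lemma}\label{lem:contraction}
We have $\|K_v\|\le1$ and $K_v\Pi_v=\Pi_vK_v=\Pi_v$.
\end{lemma}

\begin{proof}
We first work at one site and drop its index. Let $\bar w$ be the vector with all entries $1/12$. The $\tau_t$ are coset representatives for the stabilizer of position~$1$, so $M(\bar w)=\Pi$. For $t\ne t'$, the permutation $\tau_t\tau_{t'}$ moves position~$1$. All such permutations lie in one double coset of the stabilizer, so $Q\tau_t\tau_{t'}Q=R$, where $R=Q\tau_2Q$. Hence
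\[
 M(w)M(w)^\dagger=\|w\|^2(Q-R)+\Bigl(\sum_tw_t\Bigr)^2R .
\]
Taking $w=\bar w$ gives $Q-R=\frac{12}{11}(Q-\Pi)$. Consequently, if $\sum_tw_t=0$, then
\begin{equation}\label{eq:zerosum}
 \|M(w)\|^2\le\tfrac{12}{11}\|w\|^2\qquad\text{and}\qquad M(w)\Pi=\Pi M(w)=0,
\end{equation}
where the second part uses $Q\tau_t\Pi=\Pi Q\tau_t=\Pi$.

Write $M(w(x,y))=\Pi+G(x,y)$, where $G(x,y)=M(w(x,y)-\bar w)$ is affine in $(x,y)$. For $u\in[0,1]$ we have $\|w(u,0)-\bar w\|^2\le\frac14-\frac1{12}=\frac16$. Also $\|\partial_xw\|^2=\|\partial_yw\|^2=\frac12$. With $\gamma=\sqrt{2/11}$, \eqref{eq:zerosum} yields
\[
 \|G(u,0)\|\le\gamma,\qquad\|\partial_xG\|,\ \|\partial_yG\|\le\sqrt3\,\gamma .
\]

Now expand the tensor product over the sites of $v$:
\[
 K_v=\sum_{S\subseteq[k]}\ \bigotimes_{j\notin S}\Pi_{j,v}\otimes
 \cL\Bigl[\,\bigotimes_{j\in S}G_{j,v}\Bigr].
\]
By \eqref{eq:zerosum}, the term for $S$ is supported, on both sides, on the range of $\bigotimes_{j\notin S}\Pi_{j,v}\otimes\bigotimes_{j\in S}(I-\Pi_{j,v})$. These ranges are mutually orthogonal, so $\|K_v\|$ is the largest norm of a term. The term for $S=\emptyset$ is $\Pi_v$, which proves the two identities.

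For $|S|=m\ge1$, the mixed derivative is a sum of $m(m-1)$ tensor products, each of norm at most $3\gamma^m$. The term for $S$ therefore has norm at most
\[
 a_m=\gamma^m\bigl(1+\tfrac32m(m-1)\bigr).
\]
Here $a_1=\gamma$, $a_2=8/11$, and $a_3=(800/1331)^{1/2}$ are all less than one. For $m\ge3$ we have $a_{m+1}/a_m\le\gamma(m+1)/(m-1)\le2\gamma<1$.
\end{proof}

Fix a product vector $\ket\phi$. Call $\ket\chi=\bigotimes_i\ket{\chi_i}$ an \emph{excitation on $S$} if $\chi_i\perp\phi_i$ for $i\in S$ and $\chi_i=\phi_i$ for $i\notin S$. Excitations span $\cH$, and excitations on different sets are orthogonal. The next lemma says that, when a single owner deviates and the other output positions are projected onto $\ket\phi$, position $1$ contains no excitation on two or more sites.

\begin{lemma}\label{lem:cancel}
Write $\ket\phi^{\otimes12}=\bigotimes_u\ket{\Phi_u}$, grouping registers by owner. Let $\ket\xi$ be obtained by replacing one factor $\ket{\Phi_u}$ with an arbitrary vector. If $\ket\chi$ is an excitation on $S$ and $|S|\ge2$, then
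\[
 \bigl(\bra\chi\otimes\bra\phi^{\otimes11}\bigr)K\ket\xi=0 .
\]
\end{lemma}

\begin{proof}
Give each node $v$ its own variables $(x_v,y_v)$. The amplitude is obtained by applying $\cL$ in each pair of variables to the polynomial
\[
 g=\bigl(\bra\chi\otimes\bra\phi^{\otimes11}\bigr)
 \bigotimes_{j,v}M_{j,v}\bigl(w(x_v,y_v)\bigr)\ket\xi .
\]
At site $i$, the bra $(\bra{\chi_i}\otimes\bra{\phi_i}^{\otimes11})M_i(w)$ equals $\sum_tw_t\bra{\chi_i^{(t)}}$, where $\chi_i^{(t)}$ has $\chi_i$ in position $t$ and $\phi_i$ elsewhere. For $i\notin S$ this is $\bra{\phi_i}^{\otimes12}$, independently of the variables. For $i\in S$, only positions owned by $u$ contribute, since every other register of $\ket\xi$ at site $i$ is in the state $\phi_i\perp\chi_i$.

Let $m_v$ be the number of sites of $v$ in $S$. If $m_v\ge1$ and $u$ is not a supplier of $v$, then $g=0$. Otherwise, each $v$ with $m_v\ge1$ has exactly one group $b(v)$ owned by $u$, and $g$ is a constant multiple of
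\[
 \prod_{v:\,m_v\ge1}z_{b(v)}(x_v,y_v)^{m_v}.
\]
By \eqref{eq:moments}, the amplitude vanishes unless each such $v$ has $b(v)=0$ and $m_v=1$. But $b(v)=0$ means $v=u$, so this would force $|S|\le1$.
\end{proof}

Let $F=K^\dagger(E\otimes I)K$, where $E$ acts on position $1$. This is the accepting effect of applying the filters and then running $\cP$. Its excess over $s$ is linear in the infidelity with an honest batch. Without the filter it could be as large as the square root.

\begin{lemma}\label{lem:flat}
Assume \eqref{eq:sound}. For every owner-product state $\rho$ of a batch and every honest batch $\ket\Phi$,
\[
 \tr(F\rho)\le s+5\bigl(1-\bra\Phi\rho\ket\Phi\bigr).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\rho$ is a pure state $\ket\Psi=\bigotimes_u\ket{\Psi_u}$. Write $\ket{\Psi_u}=a_u\ket{\Phi_u}+\ket{\xi_u}$ with $\xi_u\perp\Phi_u$, choosing phases so that $a_u\ge0$. Expanding the product gives an orthogonal decomposition
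\[
 \ket\Psi=a\ket\Phi+\ket{\Psi'}+\ket{\Psi''},
\]
where $\Psi'$ collects the terms with exactly one factor $\xi_u$, and $\Psi''$ those with at least two. Let $\eta=1-a^2=\|\Psi'\|^2+\|\Psi''\|^2$.

Consider independent events with probabilities $\|\xi_u\|^2$. Then $\eta$ is the probability that at least one occurs, and $\|\Psi''\|^2$ is the probability that at least two occur. Conditioning on the first event that occurs shows $\|\Psi''\|^2\le\eta^2$. Since $0\le F\le I$ and $K\ket\Phi=\ket\Phi$,
\begin{equation}\label{eq:expand}
 \bra\Psi F\ket\Psi\le\bra\phi E\ket\phi+2\re\bra\phi E\ket\zeta+3\eta,
 \qquad
 \ket\zeta=a\bigl(I\otimes\bra\phi^{\otimes11}\bigr)K\ket{\Psi'} .
\end{equation}

We have $\|\zeta\|^2\le\eta$. Also $\langle\phi|\zeta\rangle=a\langle\Phi|\Psi'\rangle=0$, because $\bra\Phi K=\bra\Phi$. By Lemma~\ref{lem:cancel}, $\zeta$ is therefore a sum of excitations on single sites:
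\[
 \ket\zeta=\sum_i\theta_i\ket{\chi_i}\otimes\bigotimes_{i'\ne i}\ket{\phi_{i'}},
 \qquad\sum_i\theta_i^2\le\eta .
\]
Here $\theta_i\ge0$, and $\chi_i\perp\phi_i$ is a unit vector whenever $\theta_i>0$. Consider the curve of product vectors
\[
 \ket{\phi(t)}=\bigotimes_i\bigl(\cos(t\theta_i)\ket{\phi_i}+\sin(t\theta_i)\ket{\chi_i}\bigr).
\]
It satisfies $\phi(0)=\phi$ and $\phi'(0)=\zeta$. For all $t$,
\[
 \|\phi''(t)\|^2=\Bigl(\sum_i\theta_i^2\Bigr)^2+4\sum_{i<i'}\theta_i^2\theta_{i'}^2\le3\eta^2 .
\]
Since $0\le E\le I$, the function $e(t)=\bra{\phi(t)}E\ket{\phi(t)}$ has $e''(t)\ge-2\sqrt3\,\eta$. By \eqref{eq:sound} and Taylor's theorem,
\[
 s\ge e(1)\ge\bra\phi E\ket\phi+2\re\bra\phi E\ket\zeta-\sqrt3\,\eta .
\]
Together with \eqref{eq:expand}, this gives $\bra\Psi F\ket\Psi\le s+(3+\sqrt3)\eta\le s+5\eta$.
\end{proof}

The infidelity is in turn controlled by the symmetry test $\Pi$.

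\begin{lemma}\label{lem:penalty}
Assume \eqref{eq:sound}. Every nonnegative combination $\sigma$ of owner-product states of a batch satisfies
\[
 \tr(F\sigma)\le s\tr\sigma+2160\,\tr\bigl((I-\Pi)\sigma\bigr).
\]
\end{lemma}

\begin{proof}
It suffices to treat an owner-product state $\rho$. Let $\delta=1-\tr(\Pi\rho)$, and let $\rho_t$ be the marginal in position $t$. Suppose $t,t'$ lie in different groups. They have different owners at every site, and $\Pi$ is at most the projector of the product test on these two positions. By Lemma~\ref{lem:pt} and \eqref{eq:pd}, some product vector is within purified distance $2\sqrt\delta$ of both $\rho_t$ and $\rho_{t'}$. In particular, $\Delta(\rho_t,\rho_{t'})\le4\sqrt\delta$.

Let $\ket\phi$ be the product vector obtained for positions $1$ and $5$. Every position $t$ lies in a different group from at least one of them, so $\Delta(\rho_t,\phi)\le6\sqrt\delta$. A union bound over the positions gives $1-\bra\Phi\rho\ket\Phi\le12\cdot36\,\delta$ for $\ket\Phi=\ket\phi^{\otimes12}$. Lemma~\ref{lem:flat} completes the proof.
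\end{proof}

\subsection{The simulation}

\begin{protocol}[Filtered simulation]\label{prot:lossless}
Let $L=\lceil2160/s\rceil$. Each node receives $14$ blocks. A block consists of $L+1$ parts, indexed $0,\dots,L$, and each part consists of four $p$-qubit registers.
\begin{enumerate}
\item \textbf{Initialization.} Each node draws one uniformly random permutation of $\{0,\dots,L\}$ and applies it to the parts of all its blocks.
\item \textbf{Routing.} The nodes run the procedure of Lemma~\ref{lem:supply}. In its first round, each leaf also sends its input and register sizes to its host, which acts for it from then on. The parts with index $t$ of the delivered blocks form batch $t$.
\item \textbf{Tests.} The host of $v$ measures $\{\Pi_v,I-\Pi_v\}$ on each of the batches $1,\dots,L$.
\item \textbf{Filter.} On batch $0$, the host of $v$ performs the measurement with operators $K_v$ and $(I-K_v^\dagger K_v)^{1/2}$.
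\item \textbf{Verification.} The nodes run $\cP$ on position $1$ of batch $0$. A host accepts if all its measurements in Steps~3 and~4 gave their first outcome and all the nodes it acts for accept in $\cP$. A leaf that has handed over its role accepts.
\end{enumerate}
\end{protocol}

\begin{theorem}\label{thm:lossless}
For every $k\ge1$ and $0<s<c\le1$,
\[
 \dQMAS(k)[c,s;\,p,r]\subseteq
 \dQMAS\bigl[c,s;\;56\bigl(\lceil2160/s\rceil+1\bigr)p,\;r+2\bigr].
\]
\end{theorem}

\begin{proof}
We first handle components with two nodes. After round~1, both nodes of such a component know its whole input. They ignore their proofs and run $\cP$ on a fixed product witness that maximizes the probability that both accept. The accepting effect of $\cP$ is a tensor product over components, so this does not change its maximum over product vectors. Absorbing the resulting scalar into $E$, we may assume that all components have at least three nodes.

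We use Protocol~\ref{prot:lossless}, whose Step~4 is a valid measurement by Lemma~\ref{lem:contraction}. The resource bounds are immediate.

For completeness, the prover fills each block destined for $v$ with copies of the honest state $\ket{\phi_v}$. Every batch is then honest and is fixed by $\Pi$ and by $K$. Hence $\cP$ runs on the honest witness.

For soundness, the state of the $L+1$ batches after routing is owner-product. By Step~1, it is also invariant under permutations of the batches. Let $\delta$ be the probability that some test in Step~3 fails. Let $\sigma$ be the unnormalized state of batch $0$ when all tests pass, so that $\tr\sigma=1-\delta$. Since $\Pi$ is separable, $\sigma$ is a nonnegative combination of owner-product states.

Imagine testing batch $0$ as well. Then $\tr((I-\Pi)\sigma)$ is the probability that batch $0$ alone fails. By symmetry, it equals the probability that batch $t$ alone fails, for each $t\in[L]$. These $L$ events are disjoint, and each implies a failure in Step~3. Thus $\tr((I-\Pi)\sigma)\le\delta/L$. By Lemma~\ref{lem:penalty}, the acceptance probability is
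\[
 \tr(F\sigma)\le s(1-\delta)+\frac{2160\,\delta}{L}\le s.\qedhere
\]
\end{proof}

\section{Amplification and prover collapse}\label{sec:amp}

When Protocol~\ref{prot:fast} is repeated, conditioning on one run of $\cP$ may entangle the proofs of different nodes in the other runs. The separable bound of Lemma~\ref{lem:upper} lets us avoid this conditioning.

\begin{theorem}\label{thm:amp}
For all integers $k,L,\ell,r\ge1$,
\[
 \dQMAS(k)[c,s;\,p,r]\subseteq
 \dQMAS\bigl[c^\ell,s_L^\ell;\;(2L+1)\ell p+1,\;r\bigr].
\]
\end{theorem}

\begin{proof}
Run $\ell$ executions of Protocol~\ref{prot:fast} in parallel, with a common label and independent shuffles. A node accepts if it accepts in all of them. Independent honest witnesses give completeness $c^\ell$.

For soundness, condition on valid labels. The shuffled state $\rho$ is owner-product and has the invariances of Lemma~\ref{lem:upper} in each execution separately. We show by induction on $\ell$ that every such state has $\tr(\Lambda^{\otimes\ell}\rho)\le s_L^\ell$.

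Apply Lemma~\ref{lem:upper} to the marginal on the first execution. Since the resulting $\Omega$ is separable, tracing out that execution against $\Omega$ leaves an operator $\sum_b\mu_b\rho_b$. Here $\mu_b\ge0$, $\sum_b\mu_b\le s_L$, and each $\rho_b$ is an owner-product state that retains the invariances of the other executions. Hence
\[
 \tr(\Lambda^{\otimes\ell}\rho)\le\tr\bigl((\Omega\otimes\Lambda^{\otimes(\ell-1)})\rho\bigr)
 =\sum_b\mu_b\tr\bigl(\Lambda^{\otimes(\ell-1)}\rho_b\bigr)\le s_L^\ell.\qedhere
\]
\end{proof}

\begin{corollary}[Prover collapse]
Let $0<s<c\le1$ be constants, and let $k\ge2$ be arbitrary. On all networks,
\[
 \dQMAS(k)[c,s]=\dQMAS[c,s],
\]
up to a constant factor in local proof size and two additional rounds. If $c=1$ and $r\ge1$, no additional round is needed.
\end{corollary}

\begin{proof}
The inclusion from right to left holds by using only one prover. The converse is Theorem~\ref{thm:lossless}. For $c=1$, use Theorem~\ref{thm:amp} with $L=1$ and $\ell=\lceil5\ln(1/s)/(1-s)\rceil$, so that $s_1^\ell\le e^{-\ell(1-s)/5}\le s$.
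\end{proof}

\section{No collapse for node-entangled proofs}\label{sec:sep}

Let $d\ge2$ be a power of two, $D=d^4$, and $m=C_0D$. Here $C_0$ is a large absolute constant such that $C_0+1$ is a power of two. We identify $\C^D$ with $\C^{d^2}\otimes\C^{d^2}$. A \emph{grid contraction} is a matrix in $\C^{m\times D}$ of norm at most one whose entries have real and imaginary parts in $\frac1{1000m}\mathbb Z$. For an operator $B$ on $\C^D$, let
\[
 \val(B)=\max_{\|\alpha\|=\|\beta\|=1}\|B(\alpha\otimes\beta)\| .
\]

\begin{definition}[Product alignment]
The network is the path $1,2,\dots,N$, with these identifiers. Nodes $1$ and $N$ hold grid contractions $X$ and $Y$, respectively. Yes-instances have $\val(Y^\dagger X)\ge0.85$, and no-instances have $\val(Y^\dagger X)\le0.7$.
\end{definition}

The input length is $n=\Theta(d^8\log d)$. We start with the upper bound, which uses the symmetrized chain of SWAP tests of~\cite{FLNP21,HKN24}.

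\begin{lemma}\label{lem:chain}
For $N\ge3$, product alignment is in $\dQMAS(k)[0.9,0.1;\,O(N\log d),1]$ with $k=O(N)$.
\end{lemma}

\begin{proof}
Let $\widehat X\colon\C^D\to\C^m\oplus\C^D$ be the isometry with blocks $X$ and $(I-X^\dagger X)^{1/2}$. The nodes perform $t=12000N$ independent runs in parallel, each with two provers of its own.

In a run, node $1$ receives $\ket\alpha,\ket\beta\in\C^{d^2}$ and sends $\widehat X\ket{\alpha\otimes\beta}$ to node~$2$. Each inner node receives two unentangled states in $\C^{m+D}$. It sends a random one to the right, and SWAP tests the other against the state arriving from the left. Node $N$ measures the arriving state with the effect $YY^\dagger\oplus0$. An inner node accepts if all its tests pass. Node $N$ accepts if at least $0.62t$ of its measurements succeed, and node $1$ always accepts.

On a yes-instance, the provers send optimal $\alpha,\beta$ and copies of $\widehat X\ket{\alpha\otimes\beta}$. All SWAP tests pass. Each final measurement succeeds independently with probability at least $0.85^2>0.72$, and Hoeffding's inequality gives completeness $0.9$.

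On a no-instance, let $\rho_{a,v}$ be the average state sent by node $v$ in run $a$. For an inner node, this is also the average state it keeps. Its test fails with probability $\delta_{a,v}=(1-\tr(\rho_{a,v-1}\rho_{a,v}))/2$. Put $\mu=\sum_{a,v}\delta_{a,v}$. Tests at nodes of equal parity are mutually independent. So if $\mu>5$, all tests pass with probability at most $e^{-\mu/2}<0.1$. If $\mu\le5$, then \eqref{eq:pd}, the triangle inequality, and Cauchy--Schwarz give
\[
 \frac1t\sum_a\Delta(\rho_{a,1},\rho_{a,N-1})\le\sqrt{2N\mu/t}<0.03 .
\]
The final measurements are independent across runs, and their average success probability is then at most $0.7^2+0.03=0.52$. By Hoeffding's inequality, node $N$ accepts with probability less than $0.1$.
\end{proof}

The lower bound has three steps. First, a one-prover protocol gives a function with a factorization of small norm. Here we take traces of powers of the accepting effect, following Marriott and Watrous~\cite{MW05}. Constants in the rest of this section may depend on $c$ and $s$.

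\begin{lemma}\label{lem:factor}
Fix constants $0<s<c\le1$. Suppose product alignment is in $\dQMA[c,s;\,p,r]$ with $2r<N-1$, and let $w=Np\ge1$. Then there are a number $1\le\Gamma\le2^{O(w^2)}$ and vectors $\alpha(X),\beta(Y)$ of norm at most $\sqrt\Gamma$ with the following property. The function $H(X,Y)=\langle\alpha(X),\beta(Y)\rangle$ is nonnegative on all pairs of grid contractions, at least $1$ on yes-instances, and at most $1/16$ on no-instances.
\end{lemma}

\begin{proof}
Purify the protocol to a unitary on the proof and a workspace initialized to $\ket0$, followed by a local accepting projector at each node. Conjugate these projectors by the unitary. The results commute, and the one for node $v$ depends only on the inputs within distance $r$ of $v$. No node is within distance $r$ of both ends. Their product can therefore be written as $A_XB_Y$, for projectors $A_X$ and $B_Y$ depending only on $X$ and $Y$, respectively.

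Thus the $2^w\times2^w$ accepting effect $E_{X,Y}$ has entries $\langle a_i(X),b_j(Y)\rangle$, where $a_i(X)=A_X\ket{i,0}$ and $b_j(Y)=B_Y\ket{j,0}$ have norm at most one. Let $\ell=\lceil(w+4)/\log(c/s)\rceil$, and set
\[
 H(X,Y)=c^{-\ell}\tr(E_{X,Y}^\ell)
 =c^{-\ell}\sum_{i_1,\dots,i_\ell}
 \Bigl\langle\bigotimes_{h=1}^\ell a_{i_h}(X),\ \bigotimes_{h=1}^\ell b_{i_{h+1}}(Y)\Bigr\rangle,
\]
where $i_{\ell+1}=i_1$. Taking direct sums gives the factorization with $\Gamma=c^{-\ell}2^{w\ell}$. On yes-instances $\|E_{X,Y}\|\ge c$, so $H\ge1$. On no-instances $\|E_{X,Y}\|\le s$, so $H\le2^w(s/c)^\ell\le1/16$.
\end{proof}

Second, we average $H$ over inputs whose correlation is a given projector.

\begin{lemma}\label{lem:gauss}
In the setting of Lemma~\ref{lem:factor}, suppose $2e^{-D}\Gamma\le1/16$. Then there is a polynomial $g$ of degree $O(w^2)$ in the entries of a $D\times D$ matrix such that, for every orthogonal projector $P$,
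\[
 \val(P)=1\ \Longrightarrow\ \re g(P)\ge\tfrac78,
 \qquad
 \val(P)^2\le\tfrac12\ \Longrightarrow\ |g(P)|\le\tfrac3{16}.
\]
\end{lemma}

\begin{proof}
Let $Z,Z_0\in\C^{m\times D}$ have independent standard complex Gaussian entries, and put
\[
 Z'=0.9\,ZP+Z_0(I-0.81P)^{1/2}.
\]
Then $Z'=[Z\ Z_0]W$ for an isometry $W$, so $Z'$ is also standard Gaussian. Let $\rd(Z)$ be $Z/(1.01\sqrt m)$ rounded entrywise to the nearest grid point, or zero if the result is not a contraction. Rounding changes the matrix by at most $\sqrt{2mD}/(2000m)\le0.001$ in norm. Set $X=\rd(Z)$ and $Y=\rd(Z')$.

For a fixed unit vector $z$, the quantity $\|[Z\ Z_0]z\|^2$ is a sum of $m$ independent exponential variables of mean one. Apply a Chernoff bound on a $\frac14$-net of the unit sphere, which has at most $9^{4D}$ points. For large $C_0$ this shows that, except with probability $2e^{-D}$,
\[
 \bigl\|\tfrac1m[Z\ Z_0]^\dagger[Z\ Z_0]-I\bigr\|\le0.01 .
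\]
In that event, both rounded matrices are contractions and $\|\frac1mZ'^\dagger Z-0.9P\|\le0.01$. Hence
\[
 \|Y^\dagger X-0.9P\|\le0.002+0.01+0.9(1-1.01^{-2})\le0.03 .
\]
So $(X,Y)$ is a yes-instance if $\val(P)=1$, and a no-instance if $\val(P)^2\le1/2$. Since $0\le H\le\Gamma$, the mean $\bar H(P)=\mathbb E\,H(X,Y)$ is at least $15/16$ in the first case and lies in $[0,1/8]$ in the second.

Now view $Z$ and $Z'$, after rescaling, as standard real Gaussian vectors. Their cross-covariance is the real-linear map $C_P\colon Z\mapsto0.9ZP$, which has norm at most $0.9$. Expand $\alpha\circ\rd$ and $\beta\circ\rd$ in Hermite polynomials. Let $\alpha_e,\beta_e$ be the coefficient tensors of degree $e$, normalized so that $\sum_e\|\alpha_e\|^2=\mathbb E\|\alpha(X)\|^2\le\Gamma$, and likewise for $\beta$. These tensors do not depend on $P$. Mehler's formula~\cite[Chapter~4]{Jan97} states that
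\[
 \bar H(P)=\sum_{e\ge0}\bigl\langle(C_P^{\otimes e}\otimes I)\alpha_e,\beta_e\bigr\rangle .
\]
The entries of $C_P$ are linear in the entries of $P$, because $\overline{P_{ab}}=P_{ba}$. So the $e$-th term is a polynomial of degree at most $e$ in these entries. By Cauchy--Schwarz, the terms with $e>\kappa$ contribute at most $0.9^\kappa\Gamma$ in absolute value. This is at most $1/16$ for some $\kappa=O(w^2)$. Let $g$ be the sum of the terms with $e\le\kappa$.
\end{proof}

Third, such a polynomial must have high degree. This is the negative-dimension argument of Bostanci et al.~\cite{BGH26}, which we include in the form we need.

\begin{lemma}[after \cite{BGH26}]\label{lem:degree}
A polynomial $g$ satisfying the two implications of Lemma~\ref{lem:gauss} has degree $\Omega(\sqrt d)$.
\end{lemma}

\begin{proof}
For $0\le q\le d$, let $J_q$ project onto the antisymmetric subspace of $\C^q\otimes\C^q\subseteq\C^d\otimes\C^d$. Let $P_q=J_q\otimes J_q$, where each side of $\C^{d^2}\otimes\C^{d^2}$ contains one register of each factor. Since $P_q\le\frac12(I-\SWAP)\otimes I$, we have $\val(P_q)^2\le1/2$.

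Let $\bar g(P)$ be the average of $g$ over conjugation of $P$ by $U\otimes V$, for independent Haar unitaries $U,V$. Conjugation preserves $\val$, so $\bar g$ satisfies the same two implications. By Schur--Weyl duality, $\bar g$ is a linear combination of the functions $\tr[(R_\sigma\otimes R_\tau)P^{\otimes e}]$ with $e\le\deg g$. Here $R_\sigma$ and $R_\tau$ permute the $e$ left and the $e$ right registers.

On a rank-one product projector $P_*$, each of these functions equals one. On $P_q$ it equals
\[
 \Bigl(2^{-e}\sum_{S\subseteq[e]}(-1)^{|S|}q^{\cyc(\pi_S)}\Bigr)^2 .
\]
In this formula, $\pi_S$ is the permutation of $2e$ points given by $(\sigma,\tau)$ composed with the left--right transpositions indexed by $S$, and $\cyc$ counts cycles. We have $(-1)^{\cyc(\pi_S)}=\sgn(\pi_S)=(-1)^{|S|}\sgn(\sigma)\sgn(\tau)$. So this polynomial in $q$, of degree at most $4e$, equals one at $q=-1$.

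Taking real parts gives a real polynomial $h$ of degree at most $4\deg g$ with $h(-1)=\re\bar g(P_*)\ge7/8$ and $|h(q)|\le3/16$ for $q=0,\dots,d$. Then $h/h(-1)$ equals one at $-1$ and has absolute value at most $1/3$ at $0,\dots,d$. Every such polynomial has degree $\Omega(\sqrt d)$, by the lower bound on the approximate degree of OR~\cite{NS94}.
\end{proof}

\begin{theorem}\label{thm:sep}
For every $N\ge3$, product alignment belongs to
\[
 \dQMA(2)[2/3,1/3;\,O(N\log n),1]\ \cap\ \dQMAS[2/3,1/3;\,O(N\log n),1].
\]
For all constants $0<s<c\le1$, every $\dQMA[c,s;\,p,r]$ protocol for it with $r<(N-1)/2$ has
\[
 Np=\Omega(d^{1/4})=\Omega\bigl((n/\log n)^{1/32}\bigr).
\]
\end{theorem}

\begin{proof}
For the upper bounds, apply Theorem~\ref{thm:fast} with $L=12$ to the protocol of Lemma~\ref{lem:chain}. The soundness becomes $(4+1.2)/16<1/3$.

For the lower bound, take $w=Np$ and $\Gamma$ from Lemma~\ref{lem:factor}. If $2e^{-D}\Gamma>1/16$, then $w^2=\Omega(D)$. Otherwise, Lemmas~\ref{lem:gauss} and~\ref{lem:degree} give $w^2=\Omega(\sqrt d)$. In both cases $w=\Omega(d^{1/4})$.
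\end{proof}

The condition on $r$ cannot be relaxed. With $r\ge(N-1)/2$ rounds, a middle node can learn both inputs and needs no proof.

\end{document}
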